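\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Meng's theorem on $k$-free numbers and the derivative of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meng proved, on the Riemann Hypothesis, that $\sum_{0<\gamma\leq T}|\zeta'(\rho)|^{-2}\ll_\epsilon T^{1+\epsilon}$ for all $\epsilon>0$ if and only if the $k$-free numbers satisfy an analogue of the weak Mertens conjecture for all $k\geq 2$. We deduce both implications from Plancherel's identity and an elementary lower bound for $|\zeta(s)|$ between two consecutive zeros. No explicit formula or contour integration is needed. Meng's asymptotic formula for the mean square and his limiting distribution follow in a few more lines.
\end{abstract}

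\section{Introduction and Results}

For an integer $k\geq 2$, put $\mu_k(n)=1$ if $n$ is divisible by the $k$th power of no prime, and $\mu_k(n)=0$ otherwise. We are concerned with the error term
$$M_k(x)=\sum_{n\leq x}\mu_k(n)-\frac{x}{\zeta(k)}.$$
It is $\Omega(x^{\frac{1}{2k}})$ by a theorem of Evelyn and Linfoot \cite{EL}, and it is expected to be $O(x^{\frac{1}{2k}+\epsilon})$. Even on the Riemann Hypothesis (RH) the known bounds are much weaker; that of Montgomery and Vaughan \cite{MV1}, for example, is $O(x^{\frac{1}{k+1}+\epsilon})$.

The mean square of $M_k(x)$ is governed by
$$J_{-1}(T)=\sum_{0<\gamma\leq T}\frac{1}{|\zeta'(\rho)|^2},$$
where $\rho$ runs over the nontrivial zeros of $\zeta(s)$ and $\gamma=\Im\rho$. An upper bound for $J_{-1}(T)$ is always understood to include the assertion that the zeros are simple. The conjecture of Gonek \cite{Gonek} and Hejhal \cite{Hej} predicts that $J_{-1}(T)\asymp T$.

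The model for this connection is the sum $M(x)$ of the M\"obius function. The weak Mertens conjecture, $\int_1^X(M(x)/x)^2dx\ll\log X$, forces the zeros to be simple and $\sum_\rho|\rho\zeta'(\rho)|^{-2}$ to converge \cite[\S14.29]{Titch}. In the other direction, Ng \cite{Ng} derived it from RH and $J_{-1}(T)\ll T$. For $k$-free numbers, Meng \cite{Meng} found an exact equivalence between the statements
\begin{equation}\label{J}
J_{-1}(T)\ll_\epsilon T^{1+\epsilon}\quad\text{for every }\epsilon>0
\end{equation}
and
\begin{equation}\label{M}
\int_1^X\left(\frac{M_k(x)}{x^{\frac{1}{2k}}}\right)^2\frac{dx}{x}\ll_k\log X\quad\text{for every }k\geq 2.
\end{equation}
The purpose of this paper is to give a simpler proof of it.

\begin{thm}[Meng]\label{thm-equiv}
Suppose that RH is true. Then (\ref{J}) holds if and only if (\ref{M}) holds.
\end{thm}

The same argument gives the two companion results, Theorems 2 and 3 of \cite{Meng}.

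\begin{thm}[Meng]\label{thm-asymp}
Suppose that RH and (\ref{J}) are true, and let $k\geq 2$. As $X\to\infty$,
$$\frac{1}{\log X}\int_1^X\left(\frac{M_k(x)}{x^{\frac{1}{2k}}}\right)^2\frac{dx}{x}\longrightarrow\beta_k=2\sum_{\gamma>0}\left|\frac{\zeta(\rho/k)}{\rho\zeta'(\rho)}\right|^2<\infty.$$
\end{thm}

\begin{thm}[Meng]\label{thm-distri}
On the same hypotheses, there is a probability measure $\nu_k$ on $\mathbb{R}$ such that every bounded Lipschitz function $f$ satisfies
$$\lim_{Y\to\infty}\frac1Y\int_0^Yf\big(e^{-\frac{y}{2k}}M_k(e^y)\big)\,dy=\int_{\mathbb{R}}f\,d\nu_k.$$
\end{thm}

In \cite{Meng} the two halves of Theorem \ref{thm-equiv} have separate proofs. The first uses a truncated explicit formula for $M_k(x)$, followed by an estimate for a sum over pairs of zeros which is split into about $2/\epsilon$ ranges. This is the method of Ng \cite{Ng} and of Akbary, Ng and Shahabi \cite{ANS}. The estimate has since been put in a general form by Ng \cite[Proposition 1.16]{Ng2}, and Bueno \cite{Bueno} has combined that form with an explicit formula to treat character sums over $k$-free numbers. The second half adapts \cite[Theorem 14.29(B)]{Titch}, evaluating a smoothed correlation of $M_k(x)$ with $x^{i\gamma/k}$ by contour integration.

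We work instead on the line $\Re s=\frac12+\delta$. By Plancherel's identity, (\ref{M}) says that the integral of $|\zeta(s/k)/(s\zeta(s))|^2$ along this line is $O(1/\delta)$ as $\delta\to0$. A simple pole on the critical line with residue $r$ contributes about $\pi|r|^2/\delta$, and this gives (\ref{J}) by positivity. For the other implication we bound $1/\zeta(s)$ using only the zeros immediately above and below $s$, so that no sum over pairs of zeros arises.

The ingredients have precedents. Plancherel's identity is a classical tool for mean squares of error terms, as in \cite[\S12.5]{Titch}. Kirila \cite{Kirila} and Bui, Florea and Milinovich \cite[Lemma 2.1]{BFM} compare $\zeta'(\rho)$ with values of $\zeta(s)$ just off the critical line by means of the Hadamard product. That a real-rooted polynomial, with two consecutive zeros divided out, is log-concave in modulus between them is familiar in approximation theory; see Dryanov and Rahman \cite{DR}. The detection of multiple zeros by growth near the pole is as in \cite[\S14.29]{Titch} and \cite{Meng}, and the final step of taking $k$ large is Meng's.

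\medskip
\noindent\textbf{Remark.} The proofs treat one $k$ at a time. For a given $k$, the bound in (\ref{M}) and Theorems \ref{thm-asymp} and \ref{thm-distri} need only RH and $J_{-1}(T)\ll T^\theta$ for some $\theta<1+\frac1k$, which is the range in \cite[Lemma 5]{Meng}. Conversely, RH and the bound in (\ref{M}) for that $k$ give $J_{-1}(T)\ll T^\theta$ for every $\theta>1+\frac1k$.

\section{Main Lemmas and Proofs}

From now on we assume RH and fix $k\geq2$. We write $s=\sigma+it$, denote the distinct positive ordinates by $\gamma_1<\gamma_2<\cdots$, and put $\rho_n=\frac12+i\gamma_n$. Implied constants may depend on $k$ and $\epsilon$, but not on $\delta$ or $n$ unless this is indicated.

Besides Stirling's formula and the functional equation, we use three textbook facts about $\zeta(s)$. First, $\gamma_{n+1}-\gamma_n\ll1$, by the Riemann--von Mangoldt formula \cite[Theorem 9.4]{Titch}. Second, if $H(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(\frac s2)$ and $\xi(s)=H(s)\zeta(s)$, then the Hadamard product \cite[\S2.12]{Titch} can be written as
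\begin{equation}\label{hadamard}
\xi(\tfrac12+iz)=\xi(\tfrac12)\prod_{\gamma>0}\left(1-\frac{z^2}{\gamma^2}\right).
\end{equation}
Third, for $|t|\geq1$ and any fixed $\eta>0$ we have Littlewood's bounds
\begin{equation}\label{littlewood}
\zeta(s)\ll|t|^\epsilon\quad(\sigma\geq\tfrac12),\qquad
\frac1{\zeta(s)}\ll_\eta|t|^\epsilon\quad(\sigma\geq\tfrac12+\eta);
\end{equation}
see \cite[\S14.2]{Titch} or \cite[Theorems 13.18 and 13.23]{MV2}. Note that $\zeta(\rho/k)\neq0$ by RH. With the functional equation, (\ref{littlewood}) therefore gives
\begin{equation}\label{numerator}
\zeta(s/k)\ll|t|^{\frac12-\frac1{2k}+\epsilon}\quad(\sigma\geq\tfrac12,\ |t|\geq1),\qquad
|\zeta(\rho/k)|\gg|\gamma|^{\frac12-\frac1{2k}-\epsilon}.
\end{equation}

Put $\phi(y)=e^{-y/2}M_k(e^{ky})$ for $y\geq0$. If $X=e^{kY}$, then
\begin{equation}\label{change}
\frac1{\log X}\int_1^X\left(\frac{M_k(x)}{x^{\frac1{2k}}}\right)^2\frac{dx}{x}=\frac1Y\int_0^Y\phi(y)^2dy.
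\end{equation}
Since $\sum_n\mu_k(n)n^{-s/k}=\zeta(s/k)/\zeta(s)$ for $\sigma>k$, termwise integration gives, in that half-plane,
\begin{equation}\label{laplace}
\int_0^\infty\phi(y)e^{-(s-\frac12)y}dy=F(s):=\frac{\zeta(s/k)}{s\zeta(s)}-\frac1{\zeta(k)(s-k)}.
\end{equation}
The poles at $s=k$ cancel. Thus the poles of $F$ in $\sigma\geq\frac12$ are exactly the zeros $\rho$, and the order of each pole is the multiplicity of the zero. At a simple zero the residue is
$$r_\rho=\frac{\zeta(\rho/k)}{\rho\zeta'(\rho)}.$$

We need two lemmas, which are proved in the next two subsections.

\begin{lem}\label{lem-planch}
For every $\delta>0$, the function $\phi(y)e^{-\delta y}$ belongs to $L^1\cap L^2(0,\infty)$ and has Fourier transform $F(\frac12+\delta+it)$. In particular,
\begin{equation}\label{planch}
2\delta\int_0^\infty\phi(y)^2e^{-2\delta y}dy=\frac\delta\pi\int_{-\infty}^\infty|F(\tfrac12+\delta+it)|^2dt.
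\end{equation}
\end{lem}

\begin{lem}\label{lem-gap}
Suppose that the zeros of $\zeta(s)$ are simple. Uniformly for $n\geq1$ and $0<\delta\leq1$,
$$\delta\int_{\gamma_n}^{\gamma_{n+1}}\frac{dt}{|\zeta(\frac12+\delta+it)|^2}\ll\gamma_n^{\delta}\left(\frac1{|\zeta'(\rho_n)|^2}+\frac1{|\zeta'(\rho_{n+1})|^2}\right).$$
\end{lem}

\subsection{Proof of Lemma \ref{lem-planch}}

The Paley--Wiener theorem \cite[Theorem 19.2]{Rudin} states that if $f$ is holomorphic for $\Re z>0$ and $\sup_{x>0}\int_{\mathbb R}|f(x+it)|^2dt<\infty$, then $f(z)=\int_0^\infty g(y)e^{-zy}dy$ for some $g\in L^2(0,\infty)$.

Let $\eta=\delta/2$. In the half-plane $\sigma\geq\frac12+\eta$ we have
$$F(s)\ll_\eta(1+|t|)^{-\frac12-\frac1{4k}}.$$
For $|t|\geq1$ this follows from (\ref{littlewood}) and (\ref{numerator}). For $|t|\leq1$ it holds because $F$ is continuous there and tends to $0$ as $\sigma\to\infty$. So the theorem applies to $f(z)=F(\frac12+\eta+z)$. By (\ref{laplace}) and the uniqueness of Laplace transforms, $g(y)=\phi(y)e^{-\eta y}$ almost everywhere. Hence $\phi(y)e^{-\delta y}=g(y)e^{-\eta y}$ lies in $L^1\cap L^2$ and has Fourier transform $f(\eta+it)=F(\frac12+\delta+it)$. Plancherel's identity gives (\ref{planch}). \qed

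\subsection{Proof of Lemma \ref{lem-gap}}

Write $a=\gamma_n$, $b=\gamma_{n+1}$, and let $a\leq t\leq b$. If $\lambda$ is real and lies outside $[a,b]$, then $|t-i\delta-\lambda|\geq|t-\lambda|$, and $\log|t-\lambda|$ is concave on $[a,b]$. A concave function on $[a,b]$ takes its minimum at an endpoint. Hence every polynomial $G$ whose roots are all real and outside $[a,b]$ satisfies
$$|G(t-i\delta)|\geq|G(t)|\geq\min\big(|G(a)|,|G(b)|\big).$$
By (\ref{hadamard}), the entire function
$$G(z)=\frac{\xi(\frac12+iz)}{(z-a)(z-b)}$$
is a pointwise limit of such polynomials, so it satisfies the same inequality. Now $|G(a)|=|\xi'(\rho_n)|/(b-a)$ and $|G(b)|=|\xi'(\rho_{n+1})|/(b-a)$. With $s=\frac12+\delta+it$, the inequality therefore reads
\begin{equation}\label{two-zeros}
\frac1{|\xi(s)|}\leq\left|\frac1{s-\rho_n}-\frac1{s-\rho_{n+1}}\right|\max_{j\in\{n,n+1\}}\frac1{|\xi'(\rho_j)|}.
\end{equation}

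By Stirling's formula, $|H(\frac12+\delta+it)|\asymp t^{\frac74+\frac\delta2}e^{-\pi t/4}$ uniformly for $0\leq\delta\leq1$ and $t\geq1$. As $b-a\ll1$, it follows that $|H(s)|\ll a^{\delta/2}|H(\rho_j)|$ for $j=n,n+1$. Multiplying (\ref{two-zeros}) by $|H(s)|$ and using $\xi'(\rho_j)=H(\rho_j)\zeta'(\rho_j)$, we obtain
$$\frac1{|\zeta(s)|}\ll a^{\delta/2}\left(\frac1{|s-\rho_n|}+\frac1{|s-\rho_{n+1}|}\right)\max_{j\in\{n,n+1\}}\frac1{|\zeta'(\rho_j)|}.$$
The lemma follows on squaring and integrating, since $\int_{\mathbb R}|s-\rho_j|^{-2}dt=\pi/\delta$. \qed

\section{Proofs of Theorems}

\subsection{Proof of Theorem \ref{thm-equiv}: (\ref{J}) implies (\ref{M})}\label{sec-forward}

We use only that $J_{-1}(T)\ll T^\theta$ for some fixed $\theta$ with $1\leq\theta<1+\frac1k$. Fix $\epsilon>0$ so small that $\kappa=1+\frac1k-3\epsilon$ exceeds $\theta$. Summation over dyadic ranges shows that
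$$E_n=\sum_{j\geq n}\frac1{\gamma_j^{\kappa}|\zeta'(\rho_j)|^2}$$
is finite. Let $s=\frac12+\delta+it$ with $0<\delta\leq\epsilon$. By (\ref{numerator}),
$$|F(s)|^2\ll\frac{t^{-\kappa-\epsilon}}{|\zeta(s)|^2}+\frac1{t^2}\qquad(t\geq1).$$
Apply Lemma \ref{lem-gap} to each interval $[\gamma_j,\gamma_{j+1}]$ with $j\geq n$, and add. Since $\gamma_j^\delta\leq\gamma_j^\epsilon$, $\gamma_{j+1}\asymp\gamma_j$, and $|F(s)|$ is even in $t$, we get
\begin{equation}\label{tail}
\delta\int_{|t|\geq\gamma_n}|F(s)|^2dt\ll E_n+\delta.
\end{equation}

Take $n=1$. For $|t|\leq\gamma_1$ we have $F(s)\ll|s-\rho_1|^{-1}+|s-\overline{\rho_1}|^{-1}$, because these two simple poles are the only ones in the rectangle concerned. So this range contributes $O(1)$ as well, and (\ref{planch}) is bounded for $0<\delta\leq\epsilon$. The choice $\delta=1/Y$ gives
$$\frac1Y\int_0^Y\phi(y)^2dy\leq e^2\delta\int_0^\infty\phi(y)^2e^{-2\delta y}dy\ll1$$
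for $Y\geq1/\epsilon$. For smaller $Y$ the bound holds because $\phi$ is locally bounded. By (\ref{change}), this proves (\ref{M}). \qed

\subsection{Proof of Theorem \ref{thm-equiv}: (\ref{M}) implies (\ref{J})}

By (\ref{M}), (\ref{change}) and the local boundedness of $\phi$, there is a constant $C=C_k$ such that $\int_0^Y\phi(y)^2dy\leq CY$ for all $Y\geq0$. Integrating by parts on the left of (\ref{planch}), we find that for every $\delta>0$,
$$\frac\delta\pi\int_{-\infty}^\infty|F(\tfrac12+\delta+it)|^2dt\leq4\delta^2\int_0^\infty CYe^{-2\delta Y}dY=C.$$
Fix $N\geq1$ and $U>0$. When $\delta$ is small, the intervals $|t-\gamma_n|\leq U\delta$ with $n\leq N$ are disjoint. Keeping only these intervals and substituting $t=\gamma_n+\delta u$ gives
$$\sum_{n\leq N}\frac1\pi\int_{-U}^U\left|\delta F\big(\rho_n+\delta(1+iu)\big)\right|^2du\leq C.$$
Let $\delta\to0$. If $\rho_n$ were a multiple zero, the $n$th integrand would tend to infinity uniformly in $u$. So all the zeros are simple, and the $n$th integrand tends uniformly to $|r_{\rho_n}|^2/(1+u^2)$. Letting $U\to\infty$ and then $N\to\infty$, we conclude that
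\begin{equation}\label{bessel}
\sum_{\gamma>0}|r_\rho|^2\leq C.
\end{equation}
By (\ref{numerator}), $|\zeta'(\rho)|^{-2}\ll\gamma^{1+\frac1k+2\epsilon}|r_\rho|^2$ for $\gamma>0$. Hence $J_{-1}(T)\ll T^{1+\frac1k+2\epsilon}$. Since $k$ may be arbitrarily large and $\epsilon$ arbitrarily small, (\ref{J}) follows. \qed

\subsection{Proof of Theorems \ref{thm-asymp} and \ref{thm-distri}}

We keep the notation of Section \ref{sec-forward}, and put
$$P_n(y)=\sum_{|\gamma|\leq\gamma_n}r_\rho e^{i\gamma y},\qquad R_n(s)=\sum_{|\gamma|\leq\gamma_n}\frac{r_\rho}{s-\rho}.$$
The trigonometric polynomial $P_n$ is real. By Lemma \ref{lem-planch}, the function $(\phi(y)-P_n(y))e^{-\delta y}$ on $(0,\infty)$ has Fourier transform $F(s)-R_n(s)$, where $s=\frac12+\delta+it$.

Let $T=\frac12(\gamma_n+\gamma_{n+1})$. For $|t|\leq T$ we have $F(s)-R_n(s)\ll_n1$, since the poles have been removed. For $|t|\geq T$ we have $R_n(s)\ll_n1/|t|$. Both bounds are uniform for $0<\delta\leq\epsilon$. Plancherel's identity and (\ref{tail}) now give
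$$\delta\int_0^\infty|\phi(y)-P_n(y)|^2e^{-2\delta y}dy\ll E_n+O_n(\delta).$$
Taking $\delta=1/Y$ again, we obtain
\begin{equation}\label{B2}
\limsup_{Y\to\infty}\frac1Y\int_0^Y|\phi(y)-P_n(y)|^2dy\ll E_n,
\end{equation}
and $E_n\to0$ as $n\to\infty$.

As $Y\to\infty$, the mean of $P_n^2$ over $[0,Y]$ tends to $\sum_{|\gamma|\leq\gamma_n}|r_\rho|^2$. These sums increase to $\beta_k$, which is finite by (\ref{bessel}). By (\ref{B2}) and the triangle inequality in $L^2(0,Y)$, the mean of $\phi^2$ tends to $\beta_k$. In view of (\ref{change}), this is Theorem \ref{thm-asymp}.

The passage from (\ref{B2}) to a limiting distribution is standard \cite[Theorem 2.9]{ANS}, and we recall it. By the Kronecker--Weyl theorem each $P_n$ has a limiting distribution $\nu^{(n)}$. The second moments of these measures are at most $\beta_k$, so a subsequence converges weakly to a probability measure $\nu_k$. If $f$ is bounded and Lipschitz, then (\ref{B2}) and the Cauchy--Schwarz inequality give
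$$\limsup_{Y\to\infty}\left|\frac1Y\int_0^Yf(\phi(y))\,dy-\int_{\mathbb R}f\,d\nu^{(n)}\right|\ll_fE_n^{1/2}.$$
Let $n\to\infty$ along the subsequence. Since $e^{-\frac y{2k}}M_k(e^y)=\phi(y/k)$, Theorem \ref{thm-distri} follows. \qed

\end{document}
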